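# The Cost of Feedback Tracking Strategies: a Proof by Duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Rosenbaum and Tankov showed that, when intervention costs are small, the renormalized cost of a feedback tracking strategy converges to a time integral of stationary costs. We give a short pathwise proof of their theorem. By the Hahn–Banach theorem, uniqueness of the stationary measure yields an approximate corrector, and Itô's formula does the rest. The argument covers impulse and singular control alike, and it does not use the potential function assumed in the original statement.

**Key words:** tracking problem, feedback strategies, averaging, Hahn–Banach theorem

## 1 Introduction

On a complete filtered probability space, a target moves in $\mathbb R^d$ according to
$$dX^\circ_t=b_t\,dt+\sqrt{a_t}\,dW_t,\qquad X^\circ_0=0 .$$
An agent follows it over $[0,T]$. She pays for her deviation from the target, for her speed, and for the number and size of her jumps. These four costs are described by Borel functions $D,Q,F,P$, positively homogeneous of degrees $\zeta_D>0$, $\zeta_Q>1$, $0$ and $1$, and by random weights $r_t,l_t,k_t,h_t$. We keep the standing assumptions of [3, Section 2.2], on which [4] is built: $a$, $b$ and the weights are continuous and adapted, $a$ is positive definite, and the weights are positive.

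The main theorem of Cai, Rosenbaum and Tankov [4, Theorem 2.1] identifies the small-cost limit of the cost of a feedback strategy. Their proof rescales the problem on short time windows and bounds the moments of the number of jumps with a potential function. It then establishes tightness of the local occupation measures and identifies their stable limits through results of [3]. Finally, it reassembles the windows by extending a theorem of Cremers and Kadelka [6] based on weak compactness in $L^1$.

The purpose of this paper is to replace all these steps by two short lemmas. The first says that the generator, applied to a fixed test function, has a vanishing integral along the controlled path. The second says that, up to such a term, the cost lies below its stationary mean plus an arbitrarily small constant. This inequality is strict, so it persists at nearby times, and the theorem follows from a Riemann sum. The proof needs no moment estimate, tightness, disintegration, localization or change of measure, and it uses no result of [3] or [4].

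The ideas behind the two lemmas are classical. Adding a corrector and applying Itô's formula is the perturbed test function method [10], in which the corrector usually solves a Poisson equation. Obtaining an approximate corrector by separation is the argument which shows that, for a uniquely ergodic map, continuous functions of mean zero are uniform limits of coboundaries. It also underlies linear programming duality in control [7, 8]. Occupation measures on the whole time interval appear in Kurtz's approach to averaging [9], which proceeds by tightness and disintegration. For one-dimensional regular control, Cayé, Herdegen and Muhle-Karbe [5] use time changes and comparison. Our contribution is to apply the separation argument path by path, to the interior and boundary terms together.

Section 2 states the main theorem. Section 3 treats the two other settings of [4]. For singular control we recover the result in full. For regular control alone we need a slightly stronger growth condition, because the statement in [4] fails without one. The proofs are in Section 4. The appendix contains two counterexamples, which are not used in the proofs.

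*Notation.* We write $q(g)=\int g\,dq$, and $\to_p$ denotes convergence in probability as $\varepsilon\to0$. The space $C^2_0$ of compactly supported $C^2$ functions on $\mathbb R^d$ carries the norm $\|f\|_\infty+\|\nabla f\|_\infty+\|\nabla^2f\|_\infty$. We fix a countable dense subset $\mathcal T\subset C_0^2$.

## 2 Combined regular and impulse control

### 2.1 Feedback strategies

A feedback rule is a progressively measurable triplet $(U_t,G_t,\xi_t)$. Here $G_t$ is a bounded open set, $U_t:\overline G_t\to\mathbb R^d$ is continuous, and $\xi_t:\partial G_t\to\mathbb R^d$ is continuous with $x+\xi_t(x)\in G_t$. The boundary $\partial G_t$ and the graphs of $U_t$ and $\xi_t$ are continuous in $t$ for the Hausdorff distance.

Fix $\beta>0$ and put $\delta=\varepsilon^\beta$. The deviation from the target is $X^\varepsilon=\delta Z^\varepsilon$, where
$$Z^\varepsilon_t=-\delta^{-1}X^\circ_t+\delta^{-2}\int_0^tU_s(Z^\varepsilon_s)\,ds+\sum_{0<\tau_j\le t}\xi_{\tau_j}(Z^\varepsilon_{\tau_j-}) \tag{2.1}$$
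and the $\tau_j$ are the successive exit times from $G_t$. Thus the agent's speed is $u^\varepsilon_t=\delta^{-1}U_t(Z^\varepsilon_t)$ and her jumps are $\xi^\varepsilon_j=\delta\,\xi_{\tau_j}(Z^\varepsilon_{\tau_j-})$.

**Assumption 2.1.** For each $\varepsilon>0$ the strategy exists. In particular, $Z_t^\varepsilon\in\overline G_t$, $Z^\varepsilon_{\tau_j-}\in\partial G_{\tau_j}$, and there are finitely many jumps in $[0,T]$.

With $\beta_Q=\beta(\zeta_D+\zeta_Q)$, $\beta_F=\beta(\zeta_D+2)$ and $\beta_P=\beta(\zeta_D+1)$, the cost is
$$J^\varepsilon=\int_0^T\!\big(r_tD(X^\varepsilon_t)+\varepsilon^{\beta_Q}l_tQ(u^\varepsilon_t)\big)dt+\sum_{0<\tau_j\le T}\!\big(\varepsilon^{\beta_F}k_{\tau_j}F(\xi^\varepsilon_j)+\varepsilon^{\beta_P}h_{\tau_j}P(\xi^\varepsilon_j)\big).$$

### 2.2 Asymptotic performance

Set $A_tf=\frac12\operatorname{Tr}(a_t\nabla^2f)+U_t\cdot\nabla f$.

**Definition 2.1 (Separability).** The triplet is *separable* if, for each $(t,\omega)$, there is exactly one couple of a probability $\pi_t$ on $\overline G_t$ and a finite nonnegative measure $\nu_t$ on $\partial G_t$ such that
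$$\int A_tf\,d\pi_t+\int\big(f(x+\xi_t(x))-f(x)\big)\,\nu_t(dx)=0,\qquad f\in C^2_0 .$$

It is convenient to put the interior and the boundary in one space. For fixed $\omega$, let $K$ be the disjoint union of
$$K^0=\{(t,x,U_t(x)):t\le T,\ x\in\overline G_t\},\qquad K^1=\{(t,x,\xi_t(x)):t\le T,\ x\in\partial G_t\}.$$
Each is the graph of a Hausdorff-continuous family of compact sets over $[0,T]$, so $K$ is compact. Let $K_t$ be its slice at time $t$, let $K_I=\bigcup_{t\in I}K_t$, and let $e=\mathbf 1_{K^0}\in C(K)$. Define a bounded linear map $L:C_0^2\to C(K)$ by
$$Lf(t,x,v)=\begin{cases}\frac12\operatorname{Tr}(a_t\nabla^2f(x))+v\cdot\nabla f(x)&\text{on }K^0,\\ f(x+v)-f(x)&\text{on }K^1.\end{cases}$$
Call a finite nonnegative measure $q$ on $K_t$ *stationary* if $q(Lf)=0$ for all $f\in C^2_0$. Separability says that $K_t$ carries exactly one stationary measure $m_t$ with $m_t(e)=1$. It is the lift of $(\pi_t,\nu_t)$ to the two graphs.

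The four costs become the following functions of $(t,x,v)\in K$:
$$r_tD(x)\,e,\qquad l_tQ(v)\,e,\qquad k_tF(v)(1-e),\qquad h_tP(v)(1-e). \tag{2.2}$$

**Assumption 2.2.** Almost surely, the functions (2.2) are bounded on $K$ and, for a.e. $t$, their points of discontinuity form an $m_t$-null set.

Since $\xi_t(x)\ne0$, this holds whenever $D,Q,P$ are continuous and $F$ is continuous away from the origin. It also allows $F(\xi)=\sum_iF_i\mathbf 1_{\{\xi^i\ne0\}}$, for instance when $\nu_t$ does not charge the sets $\{\xi^i_t=0\}$.

**Theorem 2.1 (Asymptotic performance for combined regular and impulse control).** *Let $(U_t,G_t,\xi_t)$ be separable and let Assumptions 2.1 and 2.2 hold. Then*
$$\frac{J^\varepsilon}{\varepsilon^{\beta\zeta_D}}\to_p\int_0^T\Big[\pi_t\big(r_tD+l_tQ\circ U_t\big)+\nu_t\big(k_tF\circ\xi_t+h_tP\circ\xi_t\big)\Big]dt ,$$
*and each of the four terms converges separately.*

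**Remark 2.1.** This is [4, Theorem 2.1], without the hypothesis that some $V\in C^2$ satisfies $V(x+\xi_t(x))<V(x)$ on $\partial G_t$. No regularity of the cost functions is listed in that statement, but its proof uses more than Assumption 2.2: the appendix of [4] requires the cost to be a continuous function of the occupation measures. Example A.1 shows that the theorem is false if no such condition is imposed.

## 3 Extensions to other types of control

### 3.1 Combined regular and singular control

Let $\Delta=\{\gamma:\sum_i|\gamma^i|=1\}$. Replace the jump rule by closed convex cones $\Gamma_t(x)$, $x\in\partial G_t$, whose graph is closed and continuous in $t$. The sum in (2.1) becomes $\delta^{-1}\int_0^t\gamma^\varepsilon_s\,d\varphi^\varepsilon_s$. Here $\varphi^\varepsilon$ is continuous and nondecreasing, $Z^\varepsilon_t\in\overline G_t$, and $d\varphi^\varepsilon$-a.e. we have $Z^\varepsilon_t\in\partial G_t$ and $\gamma^\varepsilon_t\in\Gamma_t(Z^\varepsilon_t)\cap\Delta$. The sum in $J^\varepsilon$ becomes $\varepsilon^{\beta_P}\int_0^Th_tP(\gamma^\varepsilon_t)\,d\varphi^\varepsilon_t$.

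We now take
$$K^1=\{(t,x,\gamma):t\le T,\ x\in\partial G_t,\ \gamma\in\Gamma_t(x)\cap\Delta\},\qquad Lf=\gamma\cdot\nabla f(x)\ \text{ on }K^1 .$$
This set is again compact. Separability in the sense of [4, Section 3.1] again means that $K_t$ carries a unique stationary measure $m_t=(\pi_t,\rho_t)$ with $m_t(e)=1$.

**Theorem 3.1 (Asymptotic performance for combined regular and singular control).** *Suppose that the strategy exists, that $(U_t,G_t,\Gamma_t)$ is separable, and that Assumption 2.2 holds with $F=0$. Then, term by term,*
$$\frac{J^\varepsilon}{\varepsilon^{\beta\zeta_D}}\to_p\int_0^T\Big[\pi_t\big(r_tD+l_tQ\circ U_t\big)+h_t\int P(\gamma)\,\rho_t(dx,d\gamma)\Big]dt .$$

This is [4, Theorem 3.1], again without the potential.

### 3.2 Regular control alone

Let $U_t(x)$ be adapted and jointly continuous on $[0,T]\times\mathbb R^d$. Suppose that (2.1), without jumps, has a solution. As in [4, Section 3.2], we make two assumptions.

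1. (Potential) There is a nonnegative $V\in C^2$, tending to infinity at infinity, with $A_tV\le\theta_t-2\Theta_tV$. The processes $\theta$ and $1/\Theta$ are positive and locally bounded.
2. (Separability) For each $(t,\omega)$, exactly one probability $\pi_t$ on $\mathbb R^d$ satisfies $\pi_t(A_tf)=0$ for all $f\in C_0^2$.

**Theorem 3.2 (Asymptotic performance for regular control).** *Let $g_t(x)$ be a jointly continuous random function such that, almost surely, $\sup_t|g_t(x)|=o(V(x))$ as $|x|\to\infty$. Then*
$$\int_0^Tg_t(Z^\varepsilon_t)\,dt\to_p\int_0^T\pi_t(g_t)\,dt .$$
*For $g_t=r_tD+l_tQ\circ U_t$, the left side is $\varepsilon^{-\beta\zeta_D}J^\varepsilon$.*

**Remark 3.1.** The linear feedbacks with quadratic costs considered in [4] are covered, with $V(x)=|x|^4$. However, [4, Theorem 3.2] is stated with $O(V)$ in place of $o(V)$, and we do not prove that version. Example A.2 shows that it is false.

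## 4 Proofs

### Proof of Theorem 2.1

Define a finite random measure on $K$ by
$$m^\varepsilon(g)=\int_0^Tg\big(t,Z^\varepsilon_t,U_t(Z^\varepsilon_t)\big)\,dt+\delta^2\sum_{0<\tau_j\le T}g\big(\tau_j,Z^\varepsilon_{\tau_j-},\xi_{\tau_j}(Z^\varepsilon_{\tau_j-})\big), \tag{4.1}$$
where $g$ is evaluated on $K^0$ in the integral and on $K^1$ in the sum. By homogeneity, the four terms of $\delta^{-\zeta_D}J^\varepsilon$ are the integrals of the functions (2.2) against $m^\varepsilon$. So we must show that $m^\varepsilon(g)\to_p\int_0^Tm_t(g)\,dt$ for these functions $g$.

**Lemma 4.1.** *For each $f\in C^2_0$, we have $E^\varepsilon(f):=\sup_{t\le T}|m^\varepsilon(\mathbf 1_{[0,t]}Lf)|\to_p0$.*

*Proof.* Itô's formula applied to (2.1) gives
$$m^\varepsilon(\mathbf 1_{[0,t]}Lf)=\delta^2\big(f(Z^\varepsilon_t)-f(0)\big)+\int_0^t\delta\,\nabla f(Z^\varepsilon_{s-})\cdot dX^\circ_s .$$
The first term is at most $2\delta^2\|f\|_\infty$ in absolute value. In the second, the integrand tends to zero uniformly and the integrator is a fixed semimartingale. This term therefore tends to zero in probability, uniformly in $t$, by dominated convergence for stochastic integrals [11, Theorem IV.32]. ∎

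The second lemma is deterministic.

**Lemma 4.2.** *Let $t\in[0,T]$ and $\phi\in C(K)$. Suppose that $q(\phi)<0$ for every nonzero stationary measure $q$ on $K_t$. Then there are $f\in\mathcal T$ and an interval $I\ni t$, open in $[0,T]$, such that $\phi+Lf<0$ on $K_I$.*

*Proof.* Suppose that no $f\in C^2_0$ gives $\phi+Lf<0$ on $K_t$. Then, in $C(K_t)$, the affine space $\phi+L(C^2_0)$ is disjoint from the open convex cone of strictly negative functions. By the Hahn–Banach and Riesz theorems, there is a nonzero signed measure $q$ on $K_t$ with
$$q(\psi)\le q(\phi)+q(Lf)\qquad\text{for all }\psi<0,\ f\in C^2_0 .$$
Scaling $\psi$ shows that $q\ge0$, and scaling $f$ shows that $q(Lf)=0$. Letting $\psi\to0$ gives $q(\phi)\ge0$, which contradicts the hypothesis.

Hence some $f$ works on $K_t$, and by density we may take $f\in\mathcal T$. The set $\{\phi+Lf\ge0\}\subset K$ is compact, so its projection on the time axis is closed. This projection does not contain $t$, and we choose $I$ in its complement. ∎

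We now prove the theorem. It suffices to show that every sequence $\varepsilon\to0$ has a subsequence along which the convergence is almost sure. By Lemma 4.1 and a diagonal argument, there is a subsequence $(\varepsilon_n)$ such that, almost surely,
$$E^{\varepsilon_n}(f)\to0\qquad\text{for all }f\in\mathcal T. \tag{4.2}$$
Fix such an $\omega$. From now on, test functions may depend on $\omega$ in any way, since (4.2) holds for all of them at once. Let $g\in C(K)$, $c(t)=m_t(g)$ and $\eta>0$.

*Correctors.* If $q$ is stationary on $K_t$, then $(m_t+q)/(1+q(e))$ is stationary and gives $e$ integral one. By separability it equals $m_t$, that is, $q=q(e)\,m_t$. So every nonzero stationary $q$ satisfies
$$q\big(g-(c(t)+\eta)e\big)=-\eta\,q(e)<0 .$$
Lemma 4.2 then gives, for each $t$, a function $f_t\in\mathcal T$ and an interval $I_t$ with
$$g+Lf_t<(c(t)+\eta)\,e\qquad\text{on }K_{I_t}. \tag{4.3}$$

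*Integration against $m_s$.* For $s\in I_t$, (4.3) yields $c(s)\le c(t)+\eta$. Thus $c$ is upper semicontinuous. The same applies to $-g$, so $c$ is continuous. Shrink $I_t$ so that also $c(t)\le c(s)+\eta$ for $s\in I_t$.

*Integration against $m^{\varepsilon_n}$.* By compactness, there is a partition $0=s_0<\dots<s_N=T$ with each $[s_{i-1},s_i]$ contained in some $I_{t_i}$. Integrate (4.3), with $t=t_i$, over the times $(s_{i-1},s_i]$ and sum over $i$:
$$m^{\varepsilon_n}(g)\le\sum_{i=1}^N(c(t_i)+\eta)(s_i-s_{i-1})+2\sum_{i=1}^NE^{\varepsilon_n}(f_{t_i}).$$
The first sum is at most $\int_0^Tc(s)\,ds+2\eta T$, and the second tends to zero by (4.2). Letting $\eta\to0$ and repeating the argument with $-g$, we obtain
$$m^{\varepsilon_n}(g)\to\int_0^Tm_t(g)\,dt\qquad\text{for all }g\in C(K). \tag{4.4}$$

This proves the theorem for continuous costs. In general, (4.4) says that $m^{\varepsilon_n}$ converges weakly to the finite measure $\int_0^Tm_t\,dt$. Weak convergence extends to bounded Borel functions that are continuous almost everywhere for the limit measure [1, Section 2]. By Assumption 2.2, this includes the functions (2.2). The limits are random variables, being almost sure limits of random variables. ∎

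### Proof of Theorem 3.1

Replace the sum in (4.1) by $\delta\int_0^Tg(t,Z^\varepsilon_t,\gamma^\varepsilon_t)\,d\varphi^\varepsilon_t$, with $g$ evaluated on $K^1$. The terms of $\delta^{-\zeta_D}J^\varepsilon$ are again the integrals of (2.2), and Itô's formula gives the same identity as in Lemma 4.1. The rest of the proof is unchanged. ∎

### Proof of Theorem 3.2

On $[0,T]$ we have $A_tV\le\theta-\lambda V$ for some random constants $\theta,\lambda>0$. We use this in two ways.

First, $Y^\varepsilon=\int_0^TV(Z^\varepsilon_t)\,dt$ is bounded in probability as $\varepsilon\to0$. To see this we may assume, by stopping and Girsanov's theorem, that $\theta,\lambda$ are deterministic and $b=0$. Itô's formula and Fatou's lemma then give $\lambda\,\mathbb EY^\varepsilon\le\theta T+\delta^2V(0)$.

Second, $\pi_t(V)\le\theta/\lambda$. Indeed, take a smooth concave $\chi$ with $\chi'=1$ on $[0,n]$ and $\chi'=0$ on $[n+1,\infty)$. Up to a constant, $\chi(V)$ belongs to $C_0^2$, and $A_t\chi(V)\le\theta-\lambda V\mathbf 1_{\{V\le n\}}$. Integrate against $\pi_t$ and let $n\to\infty$.

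Now take $K=[0,T]\times(\mathbb R^d\cup\{\infty\})$ and $Lf=A_tf$, extended by zero at $\infty$. Let $m^\varepsilon(g)=\int_0^Tg_t(Z_t^\varepsilon)\,dt$. Both lemmas remain valid, and we fix $(\varepsilon_n)$ and $\omega$ as in (4.2). The stationary measures on $K_t$ are the nonnegative combinations of $\pi_t$ and the point mass at $\infty$.

Put $c(t)=\pi_t(g_t)$ and fix $t$. Because $g=o(V)$, the function
$$\phi=\max\{g-c(t)-\eta-\eta V,\,-M\}$$
extends continuously to $K$, with value $-M$ at infinity. For large $M$ we have $\pi_t(\phi)<0$. Lemma 4.2 gives
$$g+Lf_t<c(t)+\eta+\eta V\qquad\text{on }I_t\times\mathbb R^d .$$
Integration against $\pi_s$ shows, as before, that $c$ is continuous. It also shows that $c(t)=\lim_{\eta\to0}\inf_{f\in\mathcal T}\sup_x(g_t+A_tf-\eta V)$, so $c(t)$ is a random variable. The partition argument, applied to $\pm g$, gives almost surely
$$\limsup_n\Big(\Big|m^{\varepsilon_n}(g)-\int_0^Tc(t)\,dt\Big|-\eta Y^{\varepsilon_n}\Big)\le2\eta T .$$
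Since $Y^{\varepsilon_n}$ is bounded in probability and $\eta$ is arbitrary, the result follows. ∎

## Appendix A. Two counterexamples

In both examples $d=2$, $X^\circ=-W$, and all weights equal one.

**Example A.1 (Assumption 2.2 cannot be omitted).** Take $T=1$, $U=0$, $G$ the unit disc, and $F(\xi)=\mathbf 1_{\{\xi^1\ne0\}}+\mathbf 1_{\{\xi^2\ne0\}}$, which is one of the cost functions proposed in [4]. Set
$$\Lambda^n_t=\min_{|z|=1}\ \max_{(t-1/n)^+\le s\le t}z\cdot(W_s-W_t)\ \ge 0 .$$
For fixed $t>0$ we have $\Lambda^n_t>0$ a.s., because planar Brownian motion enters all four open quadrants immediately. Choose $\kappa_n\in(0,1/2]$ with $\int_0^1\mathbb P(\Lambda^n_t<\kappa_n)\,dt\le2^{-n-1}$, and put
$$\sigma_t=\sum_{n\ge1}2^{-n}(\kappa_n-\Lambda^n_t)^+ .$$
This process is continuous and adapted, with values in $[0,1/2]$. Its zero set has expected length at least $1/2$. Define
$$\xi_t(x)=-\Big(x_1,\ \big[\sigma_t+(|x_2|-\tfrac12)^+\big]x_2\Big).$$
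Every jump lands within distance $9/16$ of the origin, so the strategy exists and $|x|^2$ is a potential.

The triplet is separable. Testing with harmonic polynomials shows that $\nu_t$ is invariant for the chain that jumps from the circle and then runs Brownian motion back to it. The transition density of this chain is bounded below, so $\nu_t$ is a multiple of its unique invariant law, which has a positive density. Testing with $|x|^2$ fixes this multiple and shows that it is positive. Every polynomial is the Laplacian of a polynomial, so $\pi_t$ is determined too. For existence, let $\pi_t$ be the Green measure of the landing point integrated against $\nu_t$, and apply Dynkin's formula.

Just before any exit time $\tau$, the path $Z^\varepsilon$ lies in the disc. Hence $Z^\varepsilon_{\tau-}\cdot(W_s-W_\tau)\le0$ for $s<\tau$ close to $\tau$. It follows that $\Lambda^n_\tau=0$ for large $n$, and so $\sigma_\tau>0$. The exit point is a.s. off the axes, so every jump has $F=2$.

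By Theorem 2.1 with $F\equiv2$, the renormalized fixed cost tends to $2\int_0^1\nu_t(\partial G)\,dt$. But when $\sigma_t=0$ we have $F\circ\xi_t\le1$ on the arcs $|x_2|\le1/2$. Therefore $\int_0^1\nu_t(F\circ\xi_t)\,dt$ is strictly smaller than this limit with positive probability.

**Example A.2 (The condition $o(V)$ cannot be replaced by $O(V)$).** Take $T=2$, $z=(x,y)$, $D(z)=|z|^4$, $Q(u)=|u|^2$, and
$$v(x)=e^{x^4},\qquad V(z)=v(x)+y^4,\qquad U^0(z)=(-p(x),-y).$$
Here $p$ is smooth and odd, and equals $2x^3+\frac3{2x}+\frac1{4x^3}$ for $x\ge1$. The corresponding generator satisfies $A^0v=-v$ for $|x|\ge1$, so $A^0V\le\theta-V$ for a constant $\theta$. With $S(x)=\exp(2\int_0^xp)$, put
$$w(x)=2\int_0^{|x|}S(x')\int_0^{x'}\frac{dx''}{S(x'')}\,dx' .$$
Then $A^0w=1$. Since $S\asymp x^3v$ at $+\infty$, we also have $0\le w\le C_0v$, and $|w'|\le C|x|^3v$ for $|x|\ge1$.

*The perturbations.* For a large integer $N$, set
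$$R=\kappa\,v(N)^{1/4},\qquad \delta^2=\frac1{8C_0v(N)},\qquad B=\chi\cdot\big(-N^4\operatorname{sgn}x,\ 3N^7R\big).$$
The smooth cutoff $\chi\in[0,1]$ equals one on $\{||x|-N|\le2N^{-3},\,|y|\le5R\}$ and vanishes outside $\{||x|-N|\le3N^{-3},\,|y|\le6R\}$. On its support, $v(x)\ge e^{-12}v(N)$. For a small absolute constant $\kappa$, this gives
$$B\cdot\nabla V\le0,\qquad |B|^2\le CV,\qquad |B\cdot\nabla w|\le CN^7V .$$

We choose $N_1\ll N_2\ll\cdots$ inductively, with associated $R_n,\delta_n,B_n$, and set $U^n=U^{n-1}+\alpha_n(t)B_n$. To define $\alpha_n$, run the process with feedback $U^{n-1}$ and $\delta=\delta_n$ until the first time $\tau$ at which $|x|=N_n$ or $|y|=R_n$. If $\tau\le1$ and $|x_\tau|=N_n$, let $\alpha_n$ be the tent function of height $2$ on $[\tau,\tau+N_n^{-7}\delta_n^2]$. Otherwise let $\alpha_n=0$.

Each $U^n$, and also $U=\lim U^n$, is adapted, jointly continuous and smooth in $z$. Each satisfies $A_tV\le\theta-V$ and $D+Q\circ U_t\le CV$. A smooth drift with such a Lyapunov function has exactly one stationary probability [2, Chapters 2 and 4], and the controlled process exists and is unique. Thus $U$ meets the hypotheses of [4, Theorem 3.2].

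*One costly excursion.* Let $N=N_n\to\infty$, the earlier choices being fixed. Put $\tilde g=\sum_{m<n}\alpha_m|B_m\cdot\nabla w|$. Itô's formula for $w$, with feedback $U^{n-1}$, gives
$$\mathbb P(\tau>1)\le\mathbb E(\tau\wedge1)\le\frac18+\mathbb E\int_0^2\tilde g_t(Z_t)\,dt .$$
The function $\tilde g$ is bounded with compact support. By Theorem 3.2 and $\pi_t(V)\le\theta$, the last term converges to a limit not exceeding $C\theta\sum_m\delta_m^2$. This is at most $1/8$ if $N_1$ is large. Hence $\mathbb P(\tau\le1)\ge3/4-o(1)$.

Now use the feedback $U^n$, which gives the same process up to $\tau$. The following assertions hold with conditional probability $1-o(1)$ given $\{\tau\le1\}$.

- If $|x_\tau|=N$, then during the next $N^{-7}\delta^2$ units of time, $U^0$ and the noise move $x$ by $o(N^{-3})$ and $y$ by $o(R)$. The process stays in $\{\chi=1\}$, and $\alpha_nB_n$ adds $3R$ to $y$.
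- Otherwise $|y_\tau|=R$, and $y$ moves by $o(R)$ during that time.

In both cases $|y|\ge R/2$ at the end of this interval. Afterwards $y$ is an Ornstein–Uhlenbeck process as long as $|y|\ge R/8$, since the earlier $B_m$ vanish there. As $e^{-1}/2>1/8$, it remains in this region for a further time $\delta^2$ with conditional probability $1-o(1)$. So, for large $N_n$, with probability at least $2/3$,
$$\int_0^2D(Z_t)\mathbf 1_{\{|y_t|\ge R_n/8\}}\,dt\ \ge\ \delta_n^2(R_n/8)^4=\frac{\kappa^4}{8^5C_0}=:\kappa_0 . \tag{A.1}$$
Choose $N_{n+1}$ so large that this process reaches $|x|\ge N_{n+1}-1$ before time $2$ with probability at most $1/6$. Then (A.1) holds with probability at least $1/2$ for the feedback $U$ and $\delta=\delta_n$.

*Conclusion.* Let $g_t=D+Q\circ U_t$, so that $\int_0^2\pi_t(g_t)\,dt<\infty$. Choose a continuous, compactly supported $\psi\in[0,1]$ such that $\int_0^2\pi_t((1-\psi)g_t)\,dt\le\kappa_0/4$ with probability at least $7/8$. Theorem 3.2 applies to $\psi g$, and for large $n$ the cost (A.1) is incurred where $\psi=0$. Hence, along $(\delta_n)$, the renormalized cost eventually exceeds $\int_0^2\pi_t(g_t)\,dt+\kappa_0/2$ with probability at least $1/4$.
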